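\documentclass[11pt]{article}
\usepackage{amsmath}
\title{Impact of Neutral Higgs Properties on the Determination\\
of $m_{susy}$ for Arbitrary Stop Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the stop mass scale $m_{susy}$ of the minimal supersymmetric standard model can be inferred from the Higgs sector when $A_t$ and $\mu$ are unknown. For the one-loop top-stop effective potential we derive an exact sum rule for the neutral Higgs masses and mixing angles, from which $A_t$, $\mu$ and their phases cancel. It applies whenever $\mu$ and the stop mixing are nonzero. At this order it fixes $m_{susy}$ to 5\% if the stop masses differ by at most a factor of two, and it fixes the heavier stop mass within a factor $e$ for any splitting. Its inputs do not vanish for heavy stops. They include both heavy neutral Higgs masses, and we show that neither can be omitted. Adding the Higgs couplings to gluons determines both stop masses uniquely. We also resum the leading logarithms in the sum rule and obtain its two-loop QCD threshold correction.
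\end{abstract}

Supersymmetry fixes the tree-level quartic couplings of the two Higgs doublets of the minimal supersymmetric standard model (MSSM). Departures of the neutral Higgs bosons $h$, $H$ and $A$ from the tree-level relations therefore measure radiative corrections, the largest of which come from the top quark and the stops~\cite{OYY,review}. These corrections grow logarithmically with the stop masses, so they are sensitive to stops that are too heavy to be produced. However, they also depend strongly on the trilinear parameter $A_t$ and the Higgsino mass $\mu$.

Kamoshita~\cite{Kamo} showed that the mass, production rate and branching ratios of $h$ select a narrow band in the $m_{susy}$-$\tan\beta$ plane. The band is drawn for given $A_t$ and $\mu$, and it moves when they change. Recent analyses include higher orders and treat these parameters by benchmarks or scans~\cite{fits}. The measured $m_h$ has also been traded for $A_t$~\cite{KKMZ} or, in the hMSSM, for one entry of the mass matrix~\cite{hMSSM}. Feng and Moroi~\cite{FM} constrained the stops with the help of heavy Higgs measurements, and noted that their conclusion is lost if $A_t$ and $\mu$ are unrestricted. Berger~\cite{Berger} studied $m_h^2+m_H^2-m_A^2-m_Z^2$ and stressed that it isolates no single superpartner mass. For nearly degenerate stops and small $\mu$, the mixing can be eliminated with the $hgg$ coupling~\cite{DL}. It also cancels from a combination of the $hgg$ and $hhgg$ couplings~\cite{BMSV}. These two signals fall as $m_t^2/m_{susy}^2$ and $m_t^4/m_{susy}^4$, respectively.

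In this paper we eliminate $A_t$ and $\mu$ by using the neutral Higgs mass matrix alone. The result is the sum rule Eq.~(\ref{sum}) and the two-sided bounds Eq.~(\ref{window}). To our knowledge this is the first determination of the stop mass scale that is independent of the mixing and whose signal does not decouple. It needs two inputs beyond those of Ref.~\cite{Kamo}, namely $m_A$ and $m_H$.

We first specify the parameters and the approximation. Let $H_1$ and $H_2$ be the neutral Higgs fields, taken with equal hypercharge, where $H_2$ couples to the top quark with strength $y$. We write
\[
H_i=v_i+(\phi_i+i\chi_i)/\sqrt2,\qquad (v_1,v_2)=v\,(c,s),
\]
with $c=\cos\beta$, $s=\sin\beta$ and $v\simeq174$~GeV. The physical fields are $\psi=(\phi_1,\phi_2,a)$, where $a=s\chi_1-c\chi_2$. As in Ref.~\cite{Kamo}, the mass matrix is the second derivative of the one-loop top-stop potential~\cite{ERZ},
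\begin{align}
V&=V_2+\frac{m_Z^2}{4v^2}\left(|H_1|^2-|H_2|^2\right)^2+\frac{3}{32\pi^2}W,\label{V}\\
W&=F(m_1^2)+F(m_2^2)-2F(u),\qquad F(x)=x^2\left(\ln\frac{x}{Q^2}-\frac32\right).\nonumber
\end{align}
Here $V_2$ is an arbitrary Hermitian quadratic form. The field-dependent stop masses are
\[
m_{1,2}^2=\tfrac12(m_Q^2+m_U^2)+u\mp r,\qquad r^2=\tfrac14(m_Q^2-m_U^2)^2+\sigma,
\]
where $m_Q$ and $m_U$ are the soft masses and
\[
u=y^2|H_2|^2,\qquad \sigma=|S|^2,\qquad S=y(A_tH_2-\mu^*H_1).
\]
In the vacuum $u=m_t^2$ and $S=m_tX_t$, with $X_t=A_t-\mu^*\cot\beta$. We allow $A_t$ and $\mu$ to be complex, and we make no expansion in $m_t/m_{1,2}$ or $m_Z/m_A$. We use the notation
\begin{equation}
M\equiv m_{susy}=\sqrt{m_1m_2},\quad \tau=\ln\frac{m_2}{m_1},\quad
L=\ln\frac{M^2}{m_t^2},\quad \delta_0=\frac{3m_t^4}{4\pi^2v^2}.
\end{equation}

The mass matrix that follows from Eq.~(\ref{V}) is known~\cite{ERZ,CP}, but we need it in a particular form. We differentiate through the field-dependent stop parameters, as in Ref.~\cite{DSZ}. From $m_{1,2}^2=M^2e^{\mp\tau}$ and $r=M^2\sinh\tau$ we find
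\[
W_{uu}=4L,\qquad W_{u\sigma}=\frac{F''(m_2^2)-F''(m_1^2)}{2r}=\frac{2\tau}{r},
\]
\[
W_{\sigma\sigma}=\frac{F''(m_2^2)+F''(m_1^2)}{4r^2}-\frac{F'(m_2^2)-F'(m_1^2)}{4r^3}
=-\frac{\tau\coth\tau-1}{r^2}.
\]
Completing the square gives
\begin{equation}
W_{uu}du^2+2W_{u\sigma}du\,d\sigma+W_{\sigma\sigma}d\sigma^2
=4\Lambda\,du^2-4f\left(du-\frac{d\sigma}{X_0^2}\right)^2,\label{square}
\end{equation}
where
\begin{equation}
f(\tau)=\frac{\tau^2}{\tau\coth\tau-1},\qquad \Lambda=L+f,\qquad
X_0^2=2M^2f\,\frac{\sinh\tau}{\tau}.
\end{equation}
These three quantities depend on the stop sector only through the two masses. For $\tau\to0$ we have $f\to3$, and $X_0^2\to6M^2$ is the familiar point of maximal mixing. The variations linear in $\psi$ are
\begin{equation}
du=\frac{\sqrt2m_t^2}{vs}\phi_2,\qquad
d\sigma=\frac{\sqrt2m_t^2}{vs}\left[|X_t|^2\phi_2
-\frac{{\rm Re}(\mu X_t)(s\phi_1-c\phi_2)+{\rm Im}(\mu X_t)\,a}{s}\right].\label{var}
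\end{equation}

Let $e_1,e_2,e_3$ be the unit vectors in $\psi$ space, and put
\[
b=(c,s,0),\qquad p=(s,-c,0),\qquad z=(c,-s,0).
\]
We expand $V$ about the vacuum in the bilinears $H_i^*H_j$. The first-order term is a Hermitian form in the fields. By stationarity it annihilates $(v_1,v_2)$, so it equals $\bar m^2|sH_1-cH_2|^2$ for some $\bar m^2$. The second-order term follows from Eqs.~(\ref{V}), (\ref{square}) and (\ref{var}). Hence
\begin{equation}
{\cal M}^2=m_Z^2\,zz^T+\bar m^2\left(pp^T+e_3e_3^T\right)
+\frac{\delta_0}{s^2}\left(\Lambda\,e_2e_2^T-ww^T\right),\label{matrix}
\end{equation}
where $w=w_0e_2+({\rm Re}\,\omega)\,p+({\rm Im}\,\omega)\,e_3$ and
\begin{equation}
w_0=\sqrt f\left(1-\frac{|X_t|^2}{X_0^2}\right),\qquad
\omega=\sqrt f\,\frac{\mu X_t}{sX_0^2}.\label{w}
\end{equation}
The parameter $\bar m^2$ is free, and equals $m_A^2$ for real $A_t$ and $\mu$. At fixed $\bar m^2$ and stop masses, all the dependence on $A_t$ and $\mu$ lies in a matrix of rank one.

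We turn to the observables. The matrix ${\cal M}^2$ is fixed by the three neutral masses and their eigenvectors. A state with unit eigenvector $O$ has the reduced couplings $\kappa_V=b\cdot O$, $\kappa_u=O_2/s$ and $\kappa_d=O_1/c$ to vector bosons and to the scalar currents of up- and down-type fermions. Since $\kappa_V=c^2\kappa_d+s^2\kappa_u$, the couplings of $h$ give
\[
\tan^2\beta=\frac{\kappa_d-\kappa_V}{\kappa_V-\kappa_u}
\]
unless they are all equal~\cite{GKO}. Near the decoupling limit, heavy Higgs decays are a better source of $\tan\beta$~\cite{FM}. We therefore regard $\beta$ and ${\cal M}^2$ as measured.

Now we introduce the complex vector $k=(1,0,is)$ and the subtracted matrix $\widehat{\cal M}^2={\cal M}^2-m_Z^2zz^T$. We define three observables, with no complex conjugation in the products:
\begin{equation}
R_0=b^T\widehat{\cal M}^2b,\qquad R_1=b^T\widehat{\cal M}^2k,\qquad R_2=k^T\widehat{\cal M}^2k.
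\end{equation}
When CP is conserved and $h=-\phi_1\sin\alpha+\phi_2\cos\alpha$, they are
\begin{align}
R_0&=m_h^2\sin^2(\beta-\alpha)+m_H^2\cos^2(\beta-\alpha)-m_Z^2\cos^22\beta,\nonumber\\
R_1&=m_H^2\cos\alpha\cos(\beta-\alpha)-m_h^2\sin\alpha\sin(\beta-\alpha)-m_Z^2\cos\beta\cos2\beta,\label{Rreal}\\
R_2&=m_H^2\cos^2\alpha+m_h^2\sin^2\alpha-m_A^2\sin^2\beta-m_Z^2\cos^2\beta.\nonumber
\end{align}
The hMSSM is the approximation $R_1=R_2=0$.

The term with $\bar m^2$ drops out of all three, because $p\cdot b=e_3\cdot b=0$ and $(p\cdot k)^2+(e_3\cdot k)^2=0$. We also have $e_2\cdot b=s$, $e_2\cdot k=0$, $w\cdot b=sw_0$ and $w\cdot k=s\omega$. Equation~(\ref{matrix}) then gives
\begin{equation}
R_0=\delta_0(\Lambda-w_0^2),\qquad R_1=-\delta_0w_0\omega,\qquad R_2=-\delta_0\omega^2.\label{R}
\end{equation}
Thus $R_2\ne0$ exactly when $\mu X_t\neq0$, and in that case $R_1^2/R_2=-\delta_0w_0^2$. We arrive at the sum rule
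\begin{equation}
\boxed{\;\frac{3m_t^4}{4\pi^2v^2}\left[\ln\frac{m_{susy}^2}{m_t^2}+f(\tau)\right]
=R_0-\frac{R_1^2}{R_2}=R_0+\frac{|R_1|^2}{|R_2|}\;}\label{sum}
\end{equation}
It is exact for the potential (\ref{V}), whatever the sizes and phases of $A_t$ and $\mu$.

Next we show that the unknown splitting $\tau$ has only a limited effect. Lambert's continued fraction and the partial fraction expansion of $\coth\tau$ give
\[
f=3+\cfrac{\tau^2}{5+\cfrac{\tau^2}{7+\cdots}}\,,\qquad
\frac1f=\sum_{j\ge1}\frac{2}{\tau^2+j^2\pi^2}.
\]
Hence $f$ is increasing and $3\le f\le3+\tau^2/5$. We also have $1<f-\tau<3$ for $\tau>0$. To see this, put $x=2\tau$ and $\coth\tau=1+2/(e^x-1)$. The two inequalities become
\[
e^x-1>x+\frac{x^2}{2},\qquad (3-x)(e^x-1)<3x+\frac{x^2}{2}.
\]
The first is evident. In the second, the left side minus the right side is $\sum_{j\ge4}(3-j)x^j/j!$, which is negative.

The sum rule measures the mass $M_*\equiv m_t\,e^{(\Lambda-3)/2}$. In terms of it, $M=M_*e^{(3-f)/2}$ and $m_2=M_*e^{(3-f+\tau)/2}$. The inequalities above therefore give
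\begin{equation}
\boxed{\;M_*\,e^{-\tau^2/10}\le m_{susy}\le M_*\le m_2<e\,M_*\;}\label{window}
\end{equation}
In particular, $m_{susy}$ is fixed to 5\% if $m_2\le2m_1$. The heavier stop mass is fixed within a factor $e\simeq2.72$ with no assumption on the splitting. Some values are listed in Table~\ref{tab}.

\begin{table}[t]
\centering
\caption{One-loop stop masses in units of the measured scale $M_*$. The entries do not depend on $A_t$, $\mu$, $m_A$ or $\tan\beta$.}\label{tab}
\medskip
\begin{tabular}{c|ccccc}
\hline\hline
$m_2/m_1$ & $\to1$ & 2 & 3 & 10 & $\to\infty$\\
\hline
$m_{susy}/M_*$ & 1 & 0.954 & 0.890 & 0.628 & 0\\
$m_2/M_*$ & 1 & 1.35 & 1.54 & 1.99 & $e$\\
\hline
\end{tabular}
\end{table}

These bounds are the best that the mass matrix allows. Take a matrix of the form (\ref{matrix}), and choose the overall sign of $w$ so that $w_0\le0$. For any $\tau>0$, set
\[
L=\Lambda-f,\qquad |X_t|^2=X_0^2\left(1+|w_0|/\sqrt f\right),\qquad \mu X_t=sX_0^2\,\omega/\sqrt f .
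\]
By Eq.~(\ref{w}) these parameters reproduce the same matrix. Corresponding values of $m_Q^2$ and $m_U^2$ exist if $m_t|X_t|\le r$, that is, if
\begin{equation}
e^{\Lambda-f}\,\tau\sinh\tau\ge2\left(f+|w_0|\sqrt f\right).\label{exist}
\end{equation}
At fixed $\tau$ and $w_0$ this holds for all large $\Lambda$, and $m_Q^2$ and $m_U^2$ are then positive. Since $f-\tau$ tends to 3 as $\tau\to0$ and to 1 as $\tau\to\infty$, neither constant in $M_*\le m_2<eM_*$ can be improved.

The same construction shows that each assumption is needed. If $R_2=0$, then $R_1=0$ as well. The matrix is then reproduced by $\mu=0$ and $w_0=-(\Lambda-R_0/\delta_0)^{1/2}$, which satisfies Eq.~(\ref{exist}) for all large $\Lambda$. No upper bound on the stop masses exists in this case.

Suppose instead that the parameters are real, that $\cos\alpha\ne0$, and that we know $m_h>m_Z$, $\alpha$, $\beta$ and only one of $m_A$ and $m_H$. At the true point $R_2\le0$. By Eq.~(\ref{Rreal}) we can bring $R_2$ up to zero by raising the unknown $m_H$ or lowering the unknown $m_A$. In the latter case $m_A^2$ stays positive, since ${\cal M}^2_{11}\ge m_h^2>m_Z^2$. If $R_1\neq0$ at the endpoint, Eq.~(\ref{R}) gives $\Lambda\to\infty$ with $w_0^2\sim\Lambda$, and Eq.~(\ref{exist}) eventually holds. If $R_1=0$ there, we are in the previous case. Thus the mass and tree-level couplings of $h$ give no upper bound on $m_{susy}$, even with one heavy mass added. Restricting the mixing, for example by vacuum stability, helps only in part. For small $\tau$ and $|X_t|\le X_0$, the range $0\le w_0^2\le3$ still leaves a factor $e^{3/2}\simeq4.5$ in $m_{susy}$ at fixed $R_0$.

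The remaining freedom in $\tau$ is removed by the gluon couplings. For Higgs masses well below $2m_1$, the low-energy theorem~\cite{LET} gives the stop contribution
\[
{\cal L}=\frac{\alpha_s}{96\pi}\,d\ln(m_1^2m_2^2)\;G^a_{\mu\nu}G^{a\mu\nu}
\equiv\frac{\alpha_s}{12\pi}\,\frac{\xi\cdot\psi}{\sqrt2v}\,G^a_{\mu\nu}G^{a\mu\nu}.
\]
We have $d(m_1^2m_2^2)=(m_1^2+m_2^2)du-d\sigma$. Setting $\psi=k$ in Eq.~(\ref{var}), we obtain
\begin{equation}
\xi\cdot k=\frac{m_t^2\,\mu X_t}{4sM^4}=\frac12\,e^{-L}\sqrt f\,\frac{\sinh\tau}{\tau}\,\omega .\label{xi}
\end{equation}
When CP is conserved, $\xi\cdot k=\xi_H\cos\alpha-\xi_h\sin\alpha$. Inserting $L=\Lambda-f$ and $|\omega|^2=|R_2|/\delta_0$ gives
\begin{equation}
f+\ln\left(\sqrt f\,\frac{\sinh\tau}{\tau}\right)
=\Lambda+\ln\left(2\,|\xi\cdot k|\sqrt{\frac{\delta_0}{|R_2|}}\right).
\end{equation}
The right side is measured and the left side increases strictly with $\tau$. Therefore $m_1$ and $m_2$ are determined uniquely. Equation~(\ref{xi}) then gives $\omega$ and $\mu X_t$, and $R_1$ gives $w_0$ and hence $|X_t|$. Unlike the sum rule, this step uses a signal that decouples.

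The cancellation of the mixing has a simple origin. Consider the direction
\[
n=b-(R_1/R_2)\,k .
\]
It satisfies $e_2\cdot n=s$ and $w\cdot n=0$, so that $d\sigma=X_0^2\,du$ along it. Whatever the true value of $X_t$, the stops respond to a fluctuation along $n$ as if their mixing were maximal. The right side of Eq.~(\ref{sum}) equals $n^T\widehat{\cal M}^2n$. By differentiating it, we see that a further correction $\delta{\cal M}^2$ changes the sum rule at first order by
\begin{equation}
\delta_0\,\delta\Lambda=n^T\delta{\cal M}^2\,n ,\label{pert}
\end{equation}
provided that it changes $R_2$ by a small fraction.

So far we have used only the potential (\ref{V}). We now derive the main corrections, starting with the large logarithms. Let $m_A\ll M$ and $\tau=O(1)$, and neglect the electroweak gauge couplings in loops. Below $M$ the theory is a two-doublet model. By Eq.~(\ref{square}), its radiative quartic potential at $Q=M$ is
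\[
V_4=\frac{3f}{16\pi^2}\left[u^2-\left(u-\sigma/X_0^2\right)^2\right].
\]
A quartic coupling $\lambda$ with $j$ legs of $H_2$ obeys $16\pi^2\,d\lambda/d\ln Q=3jy^2\lambda$, with an extra term $-12y^4$ for the coefficient of $|H_2|^4/2$~\cite{HH}. We have omitted terms quadratic in the quartic couplings, which in this limit first contribute at three loops. The homogeneous terms are absorbed by the running of the field $H_2$. Hence $V_4$ remains a multiple of $|H_2|^4$ minus a square, which is all that the proof of the sum rule used. With the $R_i$ formed from the running mass matrix at $Q=m_t$, we find
\begin{equation}
R_0+\frac{|R_1|^2}{|R_2|}=\frac{3}{4\pi^2v^2}
\left[\int_{m_t^2}^{M^2}\frac{dq^2}{q^2}\,\bar m_t^4(q)+f(\tau)\,\bar m_t^4(M)\right],\label{RG}
\end{equation}
where $\bar m_t(q)=y(q)v_2(q)$. This is again free of $A_t$ and $\mu$. Because $\bar m_t$ decreases, an error in $f$ now has a larger effect on $\ln M$ than at one loop. For QCD running the factor is $(1-4f\alpha_s/\pi)^{-1}$, about 1.4 for $f=3$ and $\alpha_s=0.08$.

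We next obtain the two-loop QCD threshold, for real parameters. We define $H_2$ as the field that couples to the top quark in the low-energy theory, and put $\rho={\rm Re}(yH_2^*S)$. In the two-loop potential~\cite{DSZ,BGSS}, $\rho$ appears only through the mass insertion on the single gluino line. The $O(\alpha_s)$ redefinition of $yH_2$ in the one-loop term is also linear in $\rho$. The threshold therefore has the form
\[
\delta V_4=\frac{3}{16\pi^2}\left(c_0u^2+c_1u\rho+c_2u\sigma+c_3\rho\sigma+c_4\sigma^2\right).
\]
In the vacuum direction it equals $3u^2P(X_t)/16\pi^2$, where $P(X)=\sum_jc_jX^j$. For real fields $\rho^2=u\sigma$, so along $n$ we have $d\rho=\frac12(X_t+X_0^2/X_t)\,du$. Equation~(\ref{pert}) then shows that $f$ in Eq.~(\ref{RG}) is shifted by
\begin{equation}
\delta\Lambda=P_+(X_0)+\frac12\left(\frac{X_t}{X_0}+\frac{X_0}{X_t}\right)P_-(X_0),
\end{equation}
where $P_\pm$ are the even and odd parts of $P$.

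Up to normalization, $P$ is the known threshold correction to the standard model quartic coupling~\cite{BGSS}, apart from an $O(\alpha_s)$ redefinition of $X_t$ in the one-loop term. That redefinition does not affect $P(\pm X_0)$, because the one-loop term is stationary there. For equal $\overline{\rm DR}$ soft stop and gluino masses, with $x=X_t/M$ and $V=\lambda|H|^4/2$, Ref.~\cite{BGSS} gives
\[
\Delta\lambda=\frac{g_s^2(ys)^4}{96\pi^4}\left(-12x-6x^2+14x^3+\tfrac12x^4-x^5\right).
\]
At $x=\pm\sqrt6$ this yields $P_+=-2\alpha_s/\pi$ and $P_-=4\sqrt6\,\alpha_s/\pi$. Hence
\begin{equation}
\delta\Lambda=\frac{2\alpha_s}{\pi}\left(x+\frac6x-1\right).
\end{equation}
A dependence on the mixing thus returns at two loops. For $\alpha_s=0.08$ and $1\le|x|\le6$ we have $|\delta\Lambda|<0.41$, whereas the term $w_0^2$ that we have eliminated varies by 3 already for $|x|\le\sqrt6$.

The stop corrections of order $m_Z^2m_t^2$ can also be included. The $D$-terms add $D/4$ to $m_{1,2}^2$, where $D=m_Z^2(|H_1|^2-|H_2|^2)/v^2$, and add a multiple of $D$ to $m_Q^2-m_U^2$. Choose $Q=m_t$, so that $F''(u)=0$. Up to a term of order $m_Z^4\,zz^T$, Eq.~(\ref{matrix}) then holds with a new $w$ and with $e_2$ replaced by $\tilde e=e_2+sm_Z^2z/4m_t^2$. The sum rule follows as before after the replacements
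\[
k\to k-\frac{\tilde e\cdot k}{\tilde e\cdot b}\,b,\qquad
\delta_0\to\delta_0\left(1+\frac{m_Z^2\cos2\beta}{4m_t^2}\right)^2 .
\]
The stops also generate a kinetic term $\zeta|\partial S|^2$, with $\zeta=1/(32\pi^2M^2)$ for equal masses. We restore canonical normalization while only rescaling $H_2$. This shifts $|H_1|^2-|H_2|^2$ by $\zeta(2|A_t|^2u-\sigma)$. For real parameters, Eq.~(\ref{pert}) gives
\[
\delta\Lambda=\frac{m_Z^2}{6m_t^2}\left(\frac{A_t^2}{M^2}-3\right)z\cdot n .
\]

We have not computed the sbottom, slepton, chargino and neutralino loops, the electroweak running, or the two-loop Yukawa threshold. Nor have we converted pole masses and decay rates to the running matrix. These effects must be subtracted or counted as errors. If each $R_i$ is known within $\epsilon_i$, with $\epsilon_1\le|R_1|$ and $\epsilon_2<|R_2|$, then Eq.~(\ref{sum}) gives
\begin{equation}
R_0-\epsilon_0+\frac{(|R_1|-\epsilon_1)^2}{|R_2|+\epsilon_2}
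\le\delta_0\Lambda\le
R_0+\epsilon_0+\frac{(|R_1|+\epsilon_1)^2}{|R_2|-\epsilon_2}.
\end{equation}

As an example, take $m_t=150$~GeV, small $\tau$, $s\simeq1$ and $\mu=X_t=2M$. Then $\delta_0\simeq1270$~GeV$^2$, $R_1\simeq-850$~GeV$^2$ and $R_2\simeq-1690$~GeV$^2$, for any $M$. Errors of 30\% on both $R_1$ and $R_2$ change $M_*$ by between $-10\%$ and $+27\%$, apart from the error on $R_0$. For $m_A=1$~TeV, such errors correspond to about 0.25~GeV in $m_H-m_A$, $2.5\times10^{-4}$ in $\cos(\beta-\alpha)$, or 0.01 in $\cos\beta$, each taken alone. This calls for a lepton collider that can produce $H$ and $A$~\cite{Berger}. We have not studied whether a given machine can reach this precision, and the requirement becomes more severe as $|\mu X_t|/M^2$ decreases.

The assumption that the stops dominate can itself be tested. Equation~(\ref{R}) requires $R_1^2/R_2$ to be real and not positive. With CP violation this is a relation between two measured phases. If the data pass the test, the upper bound on $m_2$ sets the energy at which both stops must appear.

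In summary, the one-loop top-stop correction to the neutral Higgs mass matrix is a term that depends only on the stop masses, minus a matrix of rank one. Once $m_A$ and $m_H$ are added to the light Higgs data, the rank-one part can be removed whenever $\mu X_t\ne0$. The band of Ref.~\cite{Kamo}, whose position depends on $A_t$ and $\mu$, is then replaced by the bounds (\ref{window}) at the measured $\tan\beta$, which depend on neither. With the gluon couplings, the same data determine both stop masses and the mixing.

\end{document}
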